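\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Almost Right-Angled Tree Braid Groups]{On tree braid groups that are almost right-angled Artin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_nT$ be the braid group of $n$ strands on a finite tree $T$. Farley and Sabalka proved that $B_nT$ is a right-angled Artin group exactly when $T$ is linear or $n<4$.

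We show that in all other cases no subgroup of finite index is a right-angled Artin group. We also determine, for every $T$ and every $n$, whether $B_nT$ is commensurable with a right-angled Artin group and whether it is quasi-isometric to one. The three answers are different, because of explicit infinite families of trees on four, five and six strands. The case $n=4$ settles a problem of An and Oh.
\end{abstract}

\keywords{tree braid groups, right-angled Artin groups, commensurability, quasi-isometry}
\subjclass[2020]{Primary 20F65, 20F36; Secondary 20E08, 55R80}

\maketitle

\section{Introduction}

Given a finite tree $T$ and a positive integer $n$, consider the space of all ways to place $n$ indistinguishable particles at distinct points of $T$. Its fundamental group is the \emph{tree braid group} $B_nT$. We always suppress vertices of degree $2$. A vertex is \emph{essential} if its degree is at least $3$, and $T$ is \emph{linear} if some arc contains all of its essential vertices.

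Ghrist \cite{Gh} raised the question of whether braid groups of graphs are right-angled Artin groups. Crisp and Wiest \cite{CW} showed that they embed in such groups, and Connolly and Doig \cite{CD} answered the question positively for linear trees. Farley and Sabalka \cite{FS2} then proved that $B_nT$ is a right-angled Artin group exactly when $T$ is linear or $n<4$. Their classification was extended to all graphs by Kim, Ko and Park \cite{KKP} for $n\ge5$, and by Ko, La and Park \cite{KLP} for $n=4$. The obstructions in these papers lie in the homology and cohomology of the group itself, and need not survive in a subgroup of finite index. This leaves the following question (compare \cite[Question 1]{AO1}).

\begin{question}\label{q}
When does $B_nT$ have a right-angled Artin subgroup of finite index? When is it commensurable with a right-angled Artin group? When is it quasi-isometric to one?
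\end{question}

The closest earlier work is that of Oh \cite{Oh} and An and Oh \cite{AO1,AO2}. They study the two-strand braid groups of certain graphs called bunches of grapes, and classify these groups, and with them the groups $B_4T$, up to quasi-isometry. They show that some are quasi-isometric to right-angled Artin groups and that some are not. The problem of deciding which ones are is left open in \cite{AO2}.

Here we answer Question \ref{q} for all $T$ and $n$ (Theorem \ref{thm:main}). The essential vertices of $T$ span a subtree $S$. A \emph{node} is a vertex having degree at least $3$ in $S$, so $T$ is linear exactly when it has no node. We call $T$ a \emph{spider} if it has exactly one node $c$. Its \emph{legs} are then the components of $T-c$ that contain essential vertices. The \emph{profile} of a leg is the list $(d_1,\dots,d_\ell)$ of the degrees in $T$ of its essential vertices, read from the far end towards $c$. Legs with profiles $(d_j)$ and $(d'_j)$ are \emph{$n$-similar} if the profiles have the same length and
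\[
\min(d_j,4)=\min(d_j',4)\quad
\begin{cases}\text{for } j=1,&\text{if } n=4,5,\\ \text{for all } j,&\text{if } n=6.\end{cases}
\]
For $T$ nonlinear and $n\ge4$, we prove the following.
\begin{enumerate}
\item No subgroup of finite index in $B_nT$ is a right-angled Artin group.
\item $B_nT$ is commensurable with a right-angled Artin group if and only if $n\le6$, $T$ is a spider, and all legs have the same profile, one exceptional leg being allowed when $n\le5$.
\item The criterion for quasi-isometry is the same, except that the legs need only be $n$-similar.
\end{enumerate}
For instance, the smallest nonlinear tree $T_{min}$ has three legs of profile $(3)$. So $B_4T_{min}$, the basic counterexample of \cite{FS2}, is commensurable with a right-angled Artin group, as are $B_5T_{min}$ and $B_6T_{min}$. If instead the legs have profiles $(4)$, $(5)$, $(6)$, and $4\le n\le 6$, then $B_nT$ is quasi-isometric to a right-angled Artin group but commensurable with none.

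The proof runs as follows. Cutting $T$ at an edge, with $k$ particles on one side, gives a direct product in $B_nT$. The factors of these products form a poset $\K$. We show that a quasi-isometry to a right-angled Artin group carries $\K$ to a poset of parabolic subgroups. Conjugating each of these to a standard subgroup gives a map $\rho:\K\to\K$ with finite image, which agrees with an automorphism on every comparable pair. Outside the listed cases, we find an infinite path in $\K$ that no such map can fold up. In the listed cases, we fold a graph of groups for $B_nT$ onto a finite tree.

The map $\rho$ is modelled on the retraction of the extension graph of Kim and Koberda \cite{KK} onto the defining graph. Patterns of maximal products were used to obstruct quasi-isometries in dimension two in \cite{Oh,AO1}. The idea of folding comes from Behrstock and Neumann \cite{BN}, and Lemma \ref{lem:rank} is a variant of an argument of Papasoglu and Whyte \cite{PW}.

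Section \ref{sec:back} lists the results that we quote. In Section \ref{sec:prod} we construct $\K$ and $\rho$. Section \ref{sec:obs} contains the obstructions and Section \ref{sec:spider} the constructions. We combine them in Section \ref{sec:main}.

\section{Background on Right-Angled Artin Groups}\label{sec:back}

\subsection{Basic Definitions}
Let $A_\Delta$ be the right-angled Artin group of a finite simple graph $\Delta$. A set $I$ of vertices generates a \emph{standard} subgroup $A_I$, whose conjugates are called \emph{parabolic}. The set $I$ is a \emph{join} if it splits into two nonempty parts with all possible edges between them, and is \emph{irreducible} otherwise. A \emph{maximal join subgroup} is a conjugate of $A_I$, where $I$ is maximal among joins.

We use the following facts freely (see \cite[Section 3]{AM}). Intersections of parabolic subgroups are parabolic, and chains of them have bounded length. Each is conjugate to exactly one standard subgroup, and if it lies in $A_I$ then the conjugating element can be taken in $A_I$. Each is \emph{root-closed}: it contains $g$ whenever it contains a positive power of $g$. The normalizer of $A_I$ is $A_I\times A_{I'}$, where $I'$ is the set of vertices adjacent to all of $I$. In particular, maximal join subgroups are their own normalizers.

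For subsets of a finitely generated group, we write $E\preceq E'$ if $E$ lies in a bounded neighbourhood of $E'$, and $E\approx E'$ if also $E'\preceq E$. If $H$ and $H'$ are subgroups, then $H\preceq H'$ exactly when $H\cap H'$ has finite index in $H$. If $E\preceq H$ and $E\preceq H'$, then $E\preceq H\cap H'$ \cite[Section 2]{MSW}. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index.

\subsection{Products and Quasi-isometries}

\begin{theorem}[Minasyan--Osin]\label{thm:MO}
Let $H\le A_\Delta$ be finitely generated and quasi-isometric to a product of two infinite groups. If $I$ is minimal such that $H$ is conjugate into $A_I$, then $I$ is a join.
\end{theorem}

Indeed, otherwise $H$ is virtually cyclic or acylindrically hyperbolic by \cite[Theorem 2.12]{MO}. It then contains a Morse quasi-geodesic \cite{Si}, which a product does not.

\begin{theorem}[Huang \cite{Hu}; see {\cite[Section 5]{AGM}}]\label{thm:Hu}
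A quasi-isometry of $A_\Delta$ sends each coset $aA_I$, with $I$ a maximal join, to within Hausdorff distance $D$ of another such coset. Here $D$ depends only on $\Delta$ and the quasi-isometry constants.
\end{theorem}

(The case of disconnected $\Delta$ follows from the connected case, since cosets of one-ended free factors are uniformly preserved \cite{PW}.)

\begin{theorem}[Kapovich--Kleiner--Leeb \cite{KKL}]\label{thm:KKL}
Let $f:\Z^p\times H_1\times\dots\times H_q\to\Z^{p'}\times H'_1\times\dots\times H'_{q'}$ be a quasi-isometry. Suppose that each $H_i$ and $H'_i$ is not virtually cyclic, and acts geometrically on a proper CAT(0) space with a rank one isometry. Then $p=p'$ and $q=q'$, and after renumbering $f$ descends, up to bounded error, to quasi-isometries $H_i\to H_i'$.
\end{theorem}

The hypothesis holds for CAT(0) groups with infinitely many ends, and for noncyclic irreducible right-angled Artin groups.

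\section{Product Subgroups of $B_nT$}\label{sec:prod}

Until Section \ref{sec:main}, $T$ is nonlinear, $n\ge4$, and $G=B_nT$.

\subsection{Definitions and an Example}
A \emph{branch at} an essential vertex $v$ is a component $b$ of $T-v$ that contains an essential vertex. If $u$ is the neighbour of $v$ in $b$, the \emph{opposite} branch $\bar b$ is the branch at $u$ containing $v$.

Let $Y_d(k)$ be the graph whose vertices are the $x\in\N^d$ with coordinate sum $|x|\in\{k-1,k\}$, with an edge from $y$ to $y+e_i$ whenever $|y|=k-1$. (Here $0\in\N$.) We give this edge the coordinates of $y$. The graph $Y_d(k)$ is connected. It is a tree for $k\le1$, and $\pi_1Y_d(2)$ has rank $\binom{d-1}2$. For $|w|\le k$, the subgraph $\{x\ge w\}$ is a copy of $Y_d(k-|w|)$. For an essential vertex $v$ of degree $d_v$, put $Y_v=Y_{d_v}(n)$, with coordinates indexed by the components of $T-v$.

\'Swi\k{a}tkowski \cite{Sw} showed that $G=\pi_1X$ for the following cube complex $X$. A vertex distributes the particles among the open edges and the essential vertices of $T$, with at most one at each vertex. A cube moves particles from some of the occupied vertices to incident edges. Counting the particles in each component of each $T-v$ embeds $X$ in $\prod_vY_v$. For a cell $x=(x_v)$ and a branch $b$ at $v$, write $x(b)$ for the $b$-coordinate of $x_v$, and write $x_v(u)$ for the coordinate in the direction of $u$. Then $X$ is defined by the inequalities
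\begin{equation}\label{eq:X}
x_u(v)+x_v(u)\ge n\qquad(u\ne v).
\end{equation}
Indeed, the excess in \eqref{eq:X} counts the particles in the component of $T-\{u,v\}$ between $u$ and $v$, and so one recovers the distribution from $x$. The configurations supported on $v$ and its incident edges form a copy of $Y_v$ in $X$.

Label each edge of $X$ by the edge of $\bigsqcup Y_v$ to which it projects. Let $\Lambda$ be the graph of labels, in which $y\subset Y_u$ and $y'\subset Y_v$ are adjacent when $u\ne v$ and $y(v)+y'(u)\ge n$. The edges at a vertex of $X$ have distinct labels, and span a cube exactly when their labels are pairwise adjacent. So $X$ maps to the Salvetti complex of $A_\Lambda$ by a local isometry, as in \cite{CW}. Thus $G\le A_\Lambda$, and $\widetilde X$ is a convex subcomplex of the universal cover of the Salvetti complex.

For a branch $b$ and $0\le k\le n$, let
\[P(b,k)=\{x\in X: x(b)\ge k,\ x(\bar b)\ge n-k\}.\]
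This subcomplex is locally convex. It is the product $X_k(b)\times X_{n-k}(\bar b)$ of the complexes of $k$ particles on $b$ and $n-k$ particles on $\bar b$.

\begin{definition}
A \emph{type} is a pair $(b,k)$ with $2\le k\le n-2$. A \emph{region} is a component of the preimage of such a $P(b,k)$ in $\widetilde X$. Its stabilizer is a product $P(U)=U\times U^\perp$ with $U\cong\pi_1X_k(b)$. We call $U$ a \emph{factor} of type $(b,k)$ and \emph{level} $k$. Then $U^\perp$ is a factor of type $(\bar b,n-k)$ with the same region. We write $(b,k)\le(b',k')$ if $b\subseteq b'$ and $k\le k'$.
\end{definition}

\begin{example}
For $T_{min}$ and $n=4$ there are six types, and each $P(U)$ is isomorphic to $\Z\times F_3$. The cyclic factor exchanges two particles on one leg, and the free factor moves the other two particles in the rest of the tree.
\end{example}

\subsection{The Poset of Factors}

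\begin{lemma}\label{lem:factor}
Let $U$ and $W$ be factors of types $(b,k)$ and $(b',k')$.
\begin{enumerate}
\item If $k=2$ and $b$ has just one essential vertex, of degree $3$, then $U\cong\Z$. Otherwise $U$ has infinitely many ends. If $k=2$, then $U$ is free of rank $\sum_{w}\binom{d_w-1}2$, summed over the essential vertices of $b$.
\item $U$ and $P(U)$ are root-closed in $G$, and $P(U)$ is the normalizer of $U$.
\item If $U\le P(W)$, then $U\le W$ or $U\le W^\perp$.
\item $U\le W$ if and only if $(b,k)\le(b',k')$ and the two regions meet. In that case $W^\perp\le U^\perp$.
\item If $P(U)\le P(W)$, then $P(U)=P(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be a branch at $v$, and let $u$ be the neighbour of $v$ in $b$.

(1) Let $w\in b$ be a leaf of $S$. The graph $Y_{d_w}(k)\subseteq X_k(b)$ has a cycle through an edge whose coordinate towards $v$ is $0$. By \eqref{eq:X} for $k$ particles, this edge lies in no square. So $\Z$ is a free factor of $U$. Since $U$ maps onto $\prod_{w\in b}\pi_1Y_{d_w}(k)$, it is cyclic only in the stated case. For the case $k=2$, see \cite{FS1}.

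(2) Let $\Lambda(b,k)$ be the set of labels $y$ at vertices of $b$ with $y(v)\ge n-k$. An edge at a vertex of $P(b,k)$ runs along the factor $X_k(b)$ exactly when its label is in $\Lambda(b,k)$. So for any vertex $a$ of the region $R$ of $U$,
\begin{equation}\label{eq:par}
U=G\cap aA_{\Lambda(b,k)}a^{-1},
\end{equation}
and there is a similar formula for $P(U)$. Hence both are root-closed.

Call a label $y\subset Y_u$ \emph{sharp} if $y(v)=n-k$. By \eqref{eq:X}, every cube with a sharp label lies in $P(b,k)$. As $k\ge2$, some cycle of $Y_u\cap P(b,k)$ has a sharp label. So an element of $U$ has an axis in $R$ that crosses a hyperplane with a sharp label. This hyperplane lies in $R$, and it crosses every nonempty $U$-invariant convex subcomplex. Thus \emph{every such subcomplex meets $R$}. If $g$ normalizes $U$, then $gR$ meets $R$, so $gR=R$.

(3) The region of $W$ is $U$-invariant, so it has a vertex $a$ in common with $R$. Applying \eqref{eq:par} at $a$ to $U$, $W$ and $W^\perp$ gives $U=(U\cap W)\times(U\cap W^\perp)$. By (1), one of these two groups is trivial.

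(4) If $(b,k)\le(b',k')$, then $\Lambda(b,k)\subseteq\Lambda(b',k')$, and \eqref{eq:par} proves sufficiency. Conversely, let $U\le W$. The regions meet, as in (3). The group $W^\perp$ normalizes $U$ and meets it trivially, so $W^\perp\le U^\perp$. The element used in (2) shows that $\Lambda(b',k')$ contains a sharp label $y$, so $u\in b'$. The same argument for $W^\perp\le U^\perp$ shows that the vertex $v'$ at which $b'$ is a branch does not lie in $b$. Hence $b\subseteq b'$. Finally, $n-k=y(v')\ge n-k'$.

(5) By (3) we may assume $U\le W$, so that $W^\perp\le U^\perp$. Then (3), applied to $U^\perp$, gives $U^\perp=W^\perp$. Now take normalizers.
\end{proof}

By (4), the subgroup $U$ determines its type and its region. Let $\K$ be the set of factors, ordered by inclusion. Factors of the same type are conjugate. Since $T$ is nonlinear, $U$ and $U^\perp$ are never both cyclic.

\begin{lemma}\label{lem:interval}
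Let $(b,k)\le(b',k')$ be types.
\begin{enumerate}
\item If $U$ has one of these types, then the factors of the other type that are comparable with $U$ form a single (nonempty) conjugacy class under $P(U)$.
\item If $U\le W$ have these types, then $P(U)\cap P(W)=U\times M\times W^\perp$, where $M$ is the braid group of $k'-k$ particles on $b'\cap\bar b$.
\item Every intermediate type occurs between $U$ and $W$. It occurs exactly once if $k'-k\le1$ or $b=b'$. If $k'-k=2$ and $b\ne b'$, then infinitely many factors lie between $U$ and $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $Q=P(b,k)\cap P(b',k')$ is the connected product $X_k(b)\times X_{k'-k}(b'\cap\bar b)\times X_{n-k'}(\bar b')$, whose middle term is a point if $b=b'$. This gives (1) and (2).

Let $(b'',k'')$ be an intermediate type. By the Helly property for convex subcomplexes, the factors of this type between $U$ and $W$ correspond to the lifts of $Q\cap P(b'',k'')$ in a lift of $Q$. Their number is the index in $M$ of a product of braid groups on $k''-k$ and $k'-k''$ particles. If $k'-k\le1$ or $b=b'$, then $M$ is trivial. In the last case $M$ is infinite, and the subgroup is trivial for $k''=k+1$.
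\end{proof}

\begin{lemma}\label{lem:wide}
If $H\le G$ is finitely generated and quasi-isometric to a product of two infinite groups, then $H\le P(U)$ for some factor $U$.
\end{lemma}

\begin{proof}
Write $H\le aA_Ia^{-1}$ with $I\subseteq\Lambda$ minimal. By Theorem \ref{thm:MO}, $I$ is the join of irreducible sets $I_1,\dots,I_r$, with $r\ge2$. The gate projection of $aA_I$ to $\widetilde X$ is connected and $H$-invariant, and its labels lie in $I$. So we may assume that $a\in\widetilde X$. Then $\widetilde X\cap aA_I$ spans an $H$-invariant convex subcomplex $Z=Z_1\times\dots\times Z_r$. By minimality, every label in $I_j$ occurs in $Z_j$.

Let $S_j$ be the set of vertices of $S$ that carry labels in $I_j$. These sets are disjoint. We claim that each spans a connected subgraph of $S$. If not, some $w\notin S_j$ separates $S_j$, and $x_w$ is constant on $Z_j$. Let $y\subset Y_u$ and $y'\subset Y_{u'}$ be labels in $I_j$, with $u$ and $u'$ separated by $w$. Then \eqref{eq:X} gives
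\[y(u')+y'(u)\ge 2n-x_w(u)-x_w(u')\ge n.\]
This makes $I_j$ a join, which proves the claim.

After renumbering, there is therefore a branch $b$ that contains $S_1$ and misses the other $S_j$. On $Z$, the function $x(\bar b)$ depends only on the $Z_1$-coordinate, while $x(b)$ does not depend on it. So their minima add up to at least $n$, and $Z$ projects into some $P(b,k)$. If $k\le1$ or $k\ge n-1$, then one factor of $P(b,k)$ is simply connected, and its labels can be dropped from $I$. This contradicts minimality, so $(b,k)$ is a type.
\end{proof}

\subsection{A Map $\rho:\K\to\K$ with Finite Image}
From here to the end of Section \ref{sec:obs}, we assume that $f:G\to A$ is a quasi-isometry to a right-angled Artin group.

\begin{proposition}\label{prop:theta}
Each maximal join subgroup of $A$ is the direct product of two irreducible parabolic subgroups. There is an order isomorphism $\theta$ from $\K$ to the set of all these parabolic subgroups such that:
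\begin{enumerate}
\item $\theta U\times\theta U^\perp$ is a maximal join subgroup, and $f(P(U))\approx\theta U\times\theta U^\perp$;
\item $\theta U$ is cyclic if and only if $U$ is;
\item $f(U)\approx\theta U$ whenever $U^\perp$ is not cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal J$ be the set of maximal join subgroups. It is nonempty, because $G$ contains $\Z^2$ and so $A$ is not free. Each $J=aA_Ia^{-1}\in\mathcal J$ determines the coset $C_J=aA_I$, and only finitely many of these cosets meet a given ball. The maps $fgf^{-1}$, $g\in G$, are uniform quasi-isometries of $A$. By Theorem \ref{thm:Hu} they define an action of $G$ on $\mathcal J$ with this property:
\begin{equation}\label{eq:unif}
d(f(gh),C_{gJ})\text{ is bounded in terms of }d(f(h),C_J).
\end{equation}

\emph{Step 1: the stabilizer $G_J$ satisfies $f(G_J)\approx J$.} By \eqref{eq:unif}, $f(G_J)\preceq J$. If $f(g)$ is within a given distance of $C_J$, then \eqref{eq:unif} leaves finitely many possibilities for $g^{-1}J$. So these $g$ lie in finitely many right cosets of $G_J$, and $J\preceq f(G_J)$. It follows that $G_J$ is finitely generated and quasi-isometric to $J$. By Lemma \ref{lem:wide}, it lies in some $P(U)$.

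Call $H\le G$ \emph{small} if $f(H)\preceq J$ for some $J\in\mathcal J$. Conjugates of small subgroups are small.

\emph{Step 2: if $H\neq1$ is small, then so is its normalizer $N$.} The set $\mathcal J_H=\{J:f(H)\preceq J\}$ is $N$-invariant. Its intersection $K$ equals a finite intersection $J_1\cap\dots\cap J_r$, so $f(H)\preceq K$ and $K\ne1$. Let $g\in N$. Then $gJ_1\cap\dots\cap gJ_r\approx fgf^{-1}(K)$, and this set is coarsely contained in every member of $\mathcal J_H$. Hence $gJ_1\cap\dots\cap gJ_r=K$. By \eqref{eq:unif}, the cosets $C_{gJ_i}$ pass uniformly close to $f(g)$. So $f(g)^{-1}Kf(g)$ takes only finitely many values, which means that $f(N)\preceq N_A(K)$. The vertex set defining $K$ lies in a join, so the one defining $N_A(K)$ is a join. Thus $N$ is small.

\emph{Step 3: $f$ matches the groups $P(U)$ with the members of $\mathcal J$.} By Step 1, some $P(U)$ contains an element $g\neq 1$ with $\langle g\rangle$ small. We may assume that its $U$-component $g_1$ is nontrivial. By Step 2 the groups $\langle g_1\rangle$, $U^\perp$ and $P(U)$ are small in turn. If $W$ is comparable with $U$, then $W$ or $W^\perp$ lies in $P(U)$, so $P(W)$ is small. Any two types are connected by a sequence of comparisons and passages to $\perp$. Hence every $P(U)$ is small.

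If $f(P(U))\preceq J$, then $P(U)\preceq G_J\le P(W)$ for some $W$. By Lemma \ref{lem:factor}(2) and (5), $P(U)=P(W)$, so $f(P(U))\approx J$. Every $J$ arises in this way, by Step 1 and the fact that no member of $\mathcal J$ properly contains another.

\emph{Step 4: the map $\theta$.} Theorem \ref{thm:KKL} now gives the first assertion and a map $\theta$ satisfying (1)--(3). It is bijective, since the normalizer of $\theta U$ is $\theta U\times\theta U^\perp$.

Let $U<W$. Then $W^\perp<U^\perp$. As factors are root-closed, neither $W$ nor $U^\perp$ is cyclic, so (3) applies to $U$ and to $W^\perp$. From $U\le P(W)$ and $U\cap W^\perp=1$ we get $\theta U\le\theta W\times\theta W^\perp$ and $\theta U\cap\theta W^\perp=1$. Since $\theta U$ is irreducible, $\theta U<\theta W$. Conversely, if $\theta U<\theta W$, then $\theta W^\perp$ normalizes $\theta U$ and meets it trivially, so $\theta W^\perp<\theta U^\perp$. The same argument, now using Lemma \ref{lem:factor}(3), gives $U<W$.
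\end{proof}

Through $\theta$, conjugation in $A$ defines an action of $A$ on $\K$. Let $\G$ be the group of automorphisms of $\K$ generated by $A$ and $G$. Each $\gamma\in\G$ commutes with $\perp$ and preserves the set of cyclic factors. It is \emph{realized} by a quasi-isometry $\phi$ of $G$, in the sense that $\phi(P(U))\approx P(\gamma U)$ for all $U$, and $\phi(U)\approx\gamma U$ when $U^\perp$ is not cyclic. Note that $\phi$ determines $\gamma$.

We call $U,V\in\K$ \emph{adjacent} if $U\le V^\perp$. This relation is symmetric, and the regions of adjacent factors meet.

\begin{corollary}\label{cor:rho}
There is a map $\rho:\K\to\K$ with finite image such that, whenever $U$ and $V$ are comparable or adjacent, some $\gamma\in\G$ satisfies $\gamma U=\rho U$ and $\gamma V=\rho V$.
\end{corollary}

\begin{proof}
Let $\theta(\rho U)$ be the standard subgroup conjugate to $\theta U$. Nested parabolic subgroups can be made standard simultaneously, and $\theta V$ is standard if $\theta V^\perp$ is.
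\end{proof}

\section{Obstructions}\label{sec:obs}

\subsection{Automorphisms of $\K$}
A \emph{cover} in $\K$ is a pair $U<W$ with nothing strictly between. By Lemma \ref{lem:interval}, a cover is either \emph{vertical} (the level rises by one and the branch is fixed) or \emph{horizontal} (the branch grows by one step and the level is fixed). We say that we are in the \emph{exceptional case} if $n=5$ and $S$ is a star.

\begin{lemma}\label{lem:kinds}
Outside the exceptional case, every automorphism of $\K$ preserves the two kinds of covers.
\end{lemma}

\begin{proof}
It is enough to show that vertical covers go to vertical covers, so let $n\ge5$. Each edge of $S$ lies on a path with two edges, and on a path with three edges if $S$ is not a star. So a vertical cover extends to a chain of at least three covers in which both kinds occur.

By Lemma \ref{lem:interval}(3), two consecutive covers have the same kind exactly when there is only one factor strictly inside the interval that they span. An automorphism therefore preserves all the kinds along the chain or reverses them all. Some three consecutive covers include both kinds. They span an infinite interval if two of them are vertical, and a finite interval if only one is. This rules out reversal.
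\end{proof}

The \emph{depth} of a branch $b$ is the largest $h$ for which there are branches $b_1\subsetneq\dots\subsetneq b_h=b$. For adjacent $U$ and $V$, let $\delta(U,V)$ be the number of horizontal covers in a maximal chain from $U$ to $V^\perp$. Thus $\delta=0$ means that their branches are opposite, and $\delta=1$ means that they are distinct branches at one vertex. An automorphism that preserves the kinds of covers also preserves levels, depths and $\delta$.

Call two branches \emph{equivalent}, written $b\equiv b'$, if the factors of types $(b,2)$ and $(b',2)$ lie in one $\G$-orbit.

\begin{lemma}\label{lem:spiral}
Let $U_0,U_1,\dots$ be factors whose branches are all at one vertex $c$, with $U_i$ adjacent to $U_{i+1}$. Suppose that any three consecutive terms have distinct branches, and levels with sum greater than $n$. Then the $U_i$ are all distinct.
\end{lemma}

\begin{proof}
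Lift the projection $X\to Y_c$ to a map from $\widetilde X$ to the tree $\widetilde Y_c$. Let $R_i$ be the image of the region of $U_i$. Two consecutive subtrees meet. Three consecutive ones have no common point, since coordinate sums in $Y_c$ are at most $n$. By the Helly property, $R_{i-1}\cap R_{i+1}=\emptyset$. If $R_i$ met $R_j$ with $j-i\ge2$ minimal, then $R_i,\dots,R_j$ would form a chordless cycle of length at least four. This is impossible for subtrees of a tree.
\end{proof}

\subsection{Six or More Strands}

\begin{proposition}\label{prop:six}
We have $n\le6$. If $n=6$, then $T$ is a spider and all legs are equivalent.
\end{proposition}

\begin{proof}
Let $b_1,b_2,b_3$ be distinct branches at a node $c$, with coordinates $x_1,x_2,x_3$. The complex $P(b_i,k)$ meets $Y_c\subset X$ in $\{x_i\ge k\}$.

Suppose that $n\ge7$, and let $R=\{x_1\ge2,\ x_2\ge n-5\}\subset Y_c$. The conditions $x_1\ge3$, $x_2\ge n-4$ and $x_3\ge2$ define three connected subgraphs of $R$ which meet pairwise. Take an infinite path that runs through these subgraphs in cyclic order, and lift it to $\widetilde X$. It lies in the regions of adjacent factors $U$ and $V$, of types $(b_1,2)$ and $(b_2,n-5)$. It passes through the regions of factors
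\[U_1,V_1,W_1,U_2,V_2,W_2,\dots\]
of types $(b_1,3)$, $(b_2,n-4)$, $(b_3,2)$ in turn. By Lemma \ref{lem:factor}(4), consecutive terms are adjacent, $U<U_i$ and $V<V_i$ are vertical covers, and $W_i$ is adjacent to $U$ and $V$.

Apply $\rho$, using Corollary \ref{cor:rho} and Lemma \ref{lem:kinds}. The branches of $\rho U$ and $\rho V$ are distinct branches at some vertex $c'$. They are also the branches of $\rho U_i$ and $\rho V_i$, and each $\rho W_i$ has some third branch at $c'$. The levels add up to $n+1$. By Lemma \ref{lem:spiral}, $\rho$ has infinite image, a contradiction.

Now let $n=6$. Repeat the construction with $R=\{x_1\ge2\}$ and the conditions $x_1\ge3$, $x_2\ge2$, $x_3\ge2$, omitting $V$. Every $\rho U_i$ has the branch of $\rho U$, and the $\rho V_i$ and $\rho W_j$ have other branches at the same vertex. If $b_2\not\equiv b_3$, then $\rho V_i$ and $\rho W_j$ never have the same branch, and Lemma \ref{lem:spiral} again gives a contradiction. So all branches at a node $c$ are equivalent, and have a common depth $h_c$. If $c'$ were a second node, we would have both $h_c>h_{c'}$ and $h_{c'}>h_c$.
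\end{proof}

\subsection{Four or Five Strands}
Define a graph $\widehat S$ as follows. For each essential vertex $v$, take the complete graph on the branches at $v$ and one extra vertex $o_v$. Its edges are \emph{short}. Join each $b$ to $\bar b$ by a \emph{long} edge.

\begin{lemma}\label{lem:taut}
Let $n\le5$, and let $b_0,b_1,\dots$ be an infinite path of branches in $\widehat S$. In the exceptional case, assume that all $b_i$ are legs. Then there is an $i$ such that $b_{i-1}\equiv b_{i+1}$ and the edges $b_{i-1}b_i$, $b_ib_{i+1}$ are both long or both short.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of $X$. Call the edge $b\cap\bar b$ of $S$ \emph{heavy} if $x(b),x(\bar b)\ge2$. An edge between two heavy edges is heavy, and at most two heavy edges meet at a vertex, since $n\le5$. So the heavy edges form a path, possibly empty. Orient every other edge into the one of its two branches that holds at least $n-1$ particles. These edges point towards the heavy path, or towards a unique sink $v$ if there is no heavy edge. Let $\Phi(x)$ be the set of branches of heavy edges in the first case, and $\{o_v\}$ in the second.

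For a cube $q$, let $\Phi(q)$ be the subgraph of $\widehat S$ induced by the sets $\Phi(y)$, for $y$ a vertex of $q$. We claim that it is a tree. Let $x$ be the vertex of $q$ with the largest coordinates. An edge oriented for $x$ has the same orientation for every $y$. So if $x$ has no heavy edge, $\Phi(q)$ is a point. Otherwise $\Phi(q)$ consists of the path on $\Phi(x)$ and some vertices $o_v$, with $v$ on the heavy path. For such a $v$, some $y$ has $y(b)\le1$ for all branches $b$ at $v$. Since $x_v$ and $y_v$ differ in at most one coordinate, $o_v$ has just one neighbour in $\Phi(q)$. This proves the claim.

By induction on skeleta, there is a map $X\to\widehat S$ sending each $q$ into $\Phi(q)$. Lift it to universal covers. Each cube of $\widetilde X$ then determines a lift of its tree, compatibly with faces. Every cube of $P(b,k)$ has $b\in\Phi(q)$. As regions are connected, a factor $U$ of type $(b,k)$ determines a lift $\nu(U)$ of the vertex $b$. If $U$ and $V$ are adjacent and $\delta(U,V)\le1$, then $\nu(U)$ and $\nu(V)$ span an edge, as one sees at a common vertex of the regions.

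Choose factors $U_i$ of type $(b_i,2)$, with consecutive ones adjacent. The map $\rho$ preserves their levels and the numbers $\delta(U_i,U_{i+1})$. This follows from Lemma \ref{lem:kinds} or, in the exceptional case, from the fact that the $U_i$ are minimal in $\K$. So the $\nu(\rho U_i)$ form an infinite path with finite image in a tree. This path backtracks at some $i$, and that $i$ is as required.
\end{proof}

\begin{proposition}\label{prop:five}
If $n\le5$, then $T$ is a spider and all legs but at most one are equivalent.
\end{proposition}

\begin{proof}
Suppose that there is more than one node, so that the case is not exceptional. Choose nodes $c,c'$ as far apart as possible. Let $b$ be the branch at $c$ containing $c'$, and let $b_1,b_2$ be two other branches at $c$. These two contain no nodes. Define $b',b_1',b_2'$ at $c'$ in the same way.

Let $h$ be the depth of $b$. Then $b$ properly contains a branch, namely $b_1'$, which is joined by a short edge to a branch of depth less than $h$, namely $b_2'$. By Lemma \ref{lem:kinds}, equivalent branches share this property. It fails for $b_1$ and $b_2$, because a branch properly inside one of them is joined by a short edge to only one branch, and that branch contains $b$. So $b\not\equiv b_1,b_2$. Likewise $b'\not\equiv b_1',b_2'$.

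Now follow $b,b_1,b_2,b$, then the geodesic in $\widehat S$ to $b'$, then $b',b_1',b_2',b'$, then the geodesic back, and repeat. The geodesic alternates between long and short edges, and begins and ends with a long edge. This path contradicts Lemma \ref{lem:taut}. So $T$ is a spider.

If three legs are pairwise inequivalent, run through them cyclically. If there are distinct legs with $b_1\equiv b_2\not\equiv b_3\equiv b_4$, run through these four cyclically. Both paths contradict Lemma \ref{lem:taut}, and the proposition follows.
\end{proof}

\subsection{Equivalent Legs}
For a leg $b$ with essential vertices $w_1,\dots,w_\ell$, numbered from the far end, let $b^{(j)}\subseteq b$ be the branch whose essential vertices are $w_1,\dots,w_j$.

\begin{proposition}\label{prop:legs}
Let $T$ be a spider and $n\le6$.
\begin{enumerate}
\item Equivalent legs are $n$-similar.
\item Suppose that $f$ extends an isomorphism between subgroups of finite index. Then either equivalent legs have the same profile, or $n=5$ and all legs but at most one have the same profile.
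\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $b\equiv b'$. These legs have the same length, by Lemma \ref{lem:kinds} or because $S$ is a star, and $b^{(j)}\equiv b'^{(j)}$ for all $j$. A factor of type $(b^{(1)},2)$ is cyclic exactly when $d_1=3$. This settles $n\le5$.

Let $n=6$ and $j\ge2$. Take $U$ of type $(b^{(j-1)},2)$, and take $V$ of level $2$ adjacent to it, with $\delta(U,V)=1$. By Lemma \ref{lem:interval}(2), $P(U)\cap P(V)=U\times M\times V$, where $M$ is free of rank $\binom{d_j-1}2$. An element of $\G$ carries $(U,V)$ to such a pair for $b'$, and the two intersections are quasi-isometric. By Theorem \ref{thm:KKL}, $d_j=3$ if and only if $d_j'=3$.

(2) Each $\gamma\in\G$ is now realized by an isomorphism $\phi:G_1\to G_2$ between subgroups of finite index in $G$. As factors are root-closed, $\phi(U\cap G_1)=\gamma U\cap G_2$ whenever $U^\perp$ is not cyclic.

For a branch $b$, put $\epsilon(b)=\sum_{w}\binom{d_w-1}2-1$, summed over its essential vertices. A factor $W$ of type $(b,2)$ has Euler characteristic $-\epsilon(b)$. If $b$ has depth at least $2$, put
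\[\kappa(b)=\sum_{b''}\epsilon(b'')/\epsilon(b),\]
summed over the maximal branches $b''\subsetneq b$. By Lemma \ref{lem:interval}, the factors $U$ covered by $W$ form one $W$-conjugacy class for each $b''$, and each is its own normalizer in $W$. Counting double cosets shows that, for any $W_1$ of finite index in $W$,
\[\kappa(b)=\sum_U\chi(U\cap W_1)/\chi(W_1),\]
where $U$ runs over the $W_1$-conjugacy classes of factors covered by $W$. Therefore \emph{$b\equiv b'$ implies $\kappa(b)=\kappa(b')$, provided that $W^\perp$ is not cyclic}.

Let $c$ be the node and $m$ the number of legs. For a leg $b$,
\[\kappa(\bar b)=1-\Big(\tbinom{d_c-1}2+m-2\Big)\Big/\epsilon(\bar b).\]
The sum $\epsilon(b)+\epsilon(\bar b)$ does not depend on $b$. So $\kappa(\bar b)$ determines $\epsilon(b)$.

Suppose first that $\G$ preserves the kinds of covers, and let $b\equiv b'$ be legs. If $b$ has profile $(3)$, so does $b'$. Otherwise the proviso holds for $\bar b$, and $\bar b\equiv\bar b'$ gives $\epsilon(b)=\epsilon(b')$. The ratios $\kappa(b^{(j)})=\epsilon(b^{(j-1)})/\epsilon(b^{(j)})$ then determine every $\epsilon(b^{(j)})$, and so the profile.

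Suppose instead that some $\gamma\in\G$ takes a vertical cover $U<U'$ to a horizontal one. Then we are in the exceptional case. Applying $\perp$ if necessary, we may assume that $U$ has type $(b,2)$ for a leg $b$. For each leg $b'\ne b$, choose $U''>U'$ of type $(\bar b',3)$. Exactly two factors lie strictly between $U$ and $U''$, namely $U'$ and a factor $W$ of type $(\bar b',2)$. So $\gamma W$ is a vertical cover of $\gamma U$, and its type does not depend on $b'$. Thus all these $\bar b'$ are equivalent, and $\epsilon(b')$ is the same for all legs $b'\ne b$. These legs have length one, so they have the same profile.
\end{proof}

\section{Braid Groups of Spiders}\label{sec:spider}

In this section $T$ is a spider with node $c$ and legs $b_1,\dots,b_m$, and $4\le n\le6$.

\subsection{A Graph of Groups}
For a branch $b$, the groups $L^k(b)=\pi_1X_k(b)$ form an ascending chain with $L^0=L^1=1$. Put $L_i^k=L^k(b_i)$. The projection $X\to Y_c$ presents $G$ as a graph of groups, in which a cell with coordinates $x$ carries $L^x=\prod_iL_i^{x_i}$ and all maps are inclusions.

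We simplify graphs of groups of this form over $Y=Y_d(n)$, for arbitrary ascending chains $L_i^k$. For each coordinate $i$, choose a set $N_i\subseteq\N$ that contains $0$ and every $k$ with $L_i^k\ne L_i^{k-1}$. A \emph{weight} is an element $w\in\prod N_i$ with $|w|\le n$. The weight of a cell $x$ is the largest weight $w\le x$, so $L^x=L^w$. Put $R_w=\{x\ge w\}$.

\begin{lemma}\label{lem:slide}
Let $Z\subseteq Y$ be a subgraph such that every $Z\cap R_w$ is nonempty and connected. Let $r_w$ be the number of edges, minus the number of vertices, of weight $w$ outside $Z$. The fundamental group over $Y$ is obtained from that over $Z$ by adding, for each $w$, $r_w$ stable letters that centralize the copy of $L^w$ at any chosen vertex of $Z\cap R_w$. The group over $R_w$ is obtained likewise from that over $Z\cap R_w$ and the letters of weights $\ge w$.
\end{lemma}

\begin{proof}
Add the cells outside $Z$ in order of decreasing $|w|$. When we reach $w$, the part of $R_w$ already present is $(Z\cap R_w)\cup\bigcup_{w'>w}R_{w'}$, which is connected. The new cells all carry $L^w$, and this group is contained in every group over $R_w$. Collapse a forest of new edges to remove the new vertices. Then slide both ends of each of the $r_w$ remaining new edges, within $R_w$, to the chosen vertex.
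\end{proof}

The next lemma is an explicit form of the theorem of Connolly and Doig \cite{CD}.

\begin{lemma}\label{lem:leg}
Let $b$ be a leg with profile $(d_1,\dots,d_\ell)$. Then $L^n(b)$ is a right-angled Artin group, whose generators form \emph{blocks} $(j,p,q)$ with $1\le j\le\ell$, $0\le p$ and $p+2\le q\le n$. The relations say that $(j,p,q)$ commutes with $(j',p',q')$ if $j'<j$ and $q'\le p$. The blocks with $q\le k$ generate $L^k(b)$. The size of a block depends only on $d_j$ and $q-p$. It is $1$ if $d_j=3$, and at least $2$ otherwise.
\end{lemma}

\begin{proof}
We induct on $j$. Project $X_n(b^{(j)})$ to $Y_{w_j}$. Let the first coordinate point to $b^{(j-1)}$ (or to a leaf, with trivial groups, if $j=1$), and the second to $c$. A cell $x$ carries $L^{x_1}(b^{(j-1)})$, and $L^q(b^{(j)})$ is the group over $\{x_2\ge n-q\}$.

Apply Lemma \ref{lem:slide} with $N_1=N_2=\N$, all other $N_i=\{0\}$, and $Z$ the path on the vertices supported on the first two coordinates. The group over $Z\cap\{x_2\ge n-q\}$ is $L^q(b^{(j-1)})$. The letters of weight $(p,n-q)$ form the block $(j,p,q)$. Put $t=q-p$ and $d=d_j$. There are no such letters if $t\le1$. For $t\ge2$ their number is
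\[(d-1)\binom{t+d-4}{d-3}-\binom{t+d-3}{d-3}=\binom{t+d-4}{d-3}\Big(d-2-\frac{d-3}t\Big).\]
This is $1$ for $d=3$ and at least $3$ for $d\ge4$.
\end{proof}

Let $\Theta$ be the graph whose vertices are the nonempty sets $\sigma\subseteq\{1,\dots,m\}$ with $|\sigma|\le n/2$, two sets being joined if one is obtained from the other by adding an element.

\begin{lemma}\label{lem:Theta}
We have $G=G_0*F_r$ for some $r\ge0$, where $G_0$ is the fundamental group of a graph of right-angled Artin groups over $\Theta$ with these vertex groups:
\begin{itemize}
\item at $\{i\}$, the group $L_i^n$ with $r_k$ further generators centralizing $L_i^k$, for $2\le k\le n$;
\item at $\{i,j\}$, the group generated by $L_i^{n-2}$ and $L_j^{n-2}$ subject to $[L_i^k,L_j^l]=1$ for $k+l\le n$, with $r'$ further generators centralizing $L_i^2\times L_j^2$;
\item at $\{i,j,l\}$, the group $L_i^2\times L_j^2\times L_l^2$.
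\end{itemize}
The edge groups are $L_i^{n-2}$ and $L_i^2\times L_j^2$. The numbers $r_k$ and $r'$ do not depend on $i$ or $j$.
\end{lemma}

\begin{proof}
Take $N_i=\N-\{1\}$ for the legs, and $N_i=\{0\}$ for the other directions at $c$. For $i<j\le m$, the vertices of $Y_c$ supported on the coordinates $i$ and $j$ span a path, which we call a \emph{side}. Let $Z$ be the union of the sides and, if $n=6$, of the paths
\[3e_i+2e_j,\quad 3e_i+2e_j+e_l,\quad 2e_i+2e_j+e_l,\quad 2e_i+2e_j+2e_l\qquad(i<j;\ l\ne i,j),\]
where $l\le m$. If $w$ has one or two nonzero entries, then $R_w$ meets the union of the sides in a tree. It meets each extra path, if at all, in an initial segment or in the last vertex alone. In the latter case it contains another extra path ending at that vertex. If $w$ has three nonzero entries, then $R_w$ is a vertex of $Z$. Since $Z$ is connected, Lemma \ref{lem:slide} applies.

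Along the part $x_i,x_j\ge2$ of a side, the groups $L_i^k\times L_j^{n-k}$ are amalgamated over the groups $L_i^k\times L_j^{n-k-1}$. Contract these parts, and then the superfluous edges whose group equals that of an endpoint. This turns $Z$ into $\Theta$, with the stated groups apart from the further generators.

If $|w|\ge n-1$, then $R_w$ is a tree and $r_w=0$. So the stable letters have weights $0$, $ke_i$ and $2e_i+2e_j$. They give $F_r$ and the further generators. Their numbers do not depend on the indices, because the only cells of $Z$ that were chosen asymmetrically have weights $3e_i+2e_j$.
\end{proof}

\subsection{Legs with Equal Profiles}
We will first compare $G_0$ with a graph product of cyclic groups, some of them finite. The next lemma removes the torsion. We write $\st$ and $\lk$ for the star and the link of a vertex.

\begin{lemma}\label{lem:torsion}
Let $\Omega$ be a graph product of cyclic groups over a finite graph $\Delta$, and let $\Sigma$ be a clique of generators of infinite order. Suppose that each generator $s$ of finite order is assigned to some $z\in\Sigma$ such that
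\begin{equation}\label{eq:shield}
s\notin\st(z),\qquad \st(u)\subseteq\st(s)\ \text{ for all }u\in\st(s)-\st(z).
\end{equation}
Suppose also that generators assigned to the same $z$ are never adjacent. Then $\Omega$ has a right-angled Artin subgroup of finite index.
\end{lemma}

\begin{proof}
We induct on $|\Sigma|$, the case $\Sigma=\emptyset$ being trivial. Fix $z\in\Sigma$. For a component $K$ of $\Delta-\st(z)$, let $\partial K\subseteq\lk(z)$ be its set of neighbours. Then $\Omega$ is obtained by amalgamating each $\Omega_{K\cup\partial K}$ with $\Omega_{\st(z)}$ over $\Omega_{\partial K}$. By \eqref{eq:shield}, a generator $s\in K$ assigned to $z$ is adjacent to all other vertices of $K\cup\partial K$. So $K$ contains at most one such generator.

Let $N$ be a common multiple of the finite orders $|s|$. Map $\Omega$ to $\Z/N$ by sending $z$ to $1$, each $s$ assigned to $z$ to $N/|s|$, and all other generators to $0$. The kernel is a graph of groups with one central vertex group $\langle z^N\rangle\times\Omega_{\lk(z)}$. A component $K$ with no generator assigned to $z$ contributes $N$ copies of $\Omega_{K\cup\partial K}$, each joined to the centre by one edge. A component with such a generator $s$ contributes $N/|s|$ copies of $\Omega_{(K-s)\cup\partial K}$, each joined to the centre by $|s|$ edges. All edge maps are the standard inclusions, since $z$ and $s$ centralize $\Omega_{\partial K}$.

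The kernel is therefore a graph product of cyclic groups. Its graph $\Delta'$ consists of $\st(z)$, the copies of the sets $K$ and $K-s$, and new generators of infinite order with links $\partial K$. Sending each new generator to its $s$ gives a graph map $\Delta'\to\Delta$. A vertex is adjacent to a vertex of $\lk(z)$ if and only if its image is.

We check the hypotheses for $\Delta'$ and $\Sigma-z$. Let $t'$ be a copy of a generator $t$ assigned to $y\in\Sigma-z$, and assign it to $y$. Only the second part of \eqref{eq:shield} needs comment. Let $u'\in\lk(t')-\st(y)$ have image $u$, so that $\st(u)\subseteq\st(t)$. If $t\in\lk(z)$, then $\st(u')\subseteq\st(t')$ at once. Otherwise $u\notin\st(z)$, because $z\notin\st(t)$. Then $t'$ and $u'$ lie in the same copy, and every neighbour of $u'$ lies in that copy or in $\lk(z)$. Again $\st(u')\subseteq\st(t')$.
\end{proof}

\begin{proposition}\label{prop:comm}
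Suppose that $b_1,\dots,b_{m-1}$ have the same profile and, if $n=6$, that $b_m$ does too. Then $G$ is commensurable with a right-angled Artin group.
\end{proposition}

\begin{proof}
Identify the groups of legs with the same profile. We construct a finite cover $\Theta'$ of $\Theta$ and a map from $\Theta'$ to a finite rooted tree of groups $\Xi$, such that the graphs of groups pulled back from $\Theta$ and from $\Xi$ agree. Each vertex over $v\in\Xi$ will have one edge over each edge leading from $v$ away from the root, and a fixed number $p_v$ of edges over the edge leading towards the root.

If $n\le5$, then $\Theta$ is a subdivided complete graph. Let $\Theta'$ have vertices $i^\pm$, and a subdivided edge from $i^+$ to $j^-$ whenever $i\ne j$. Let $\Xi$ be the subdivision of a path $m^-,a^+,a^-,m^+$, rooted at its midpoint. Send $i^\pm$ to $a^\pm$ for $i<m$. Then $p_v=m-2$ at $a^\pm$, $p_v=m-1$ at $m^\pm$, and $p_v=1$ at the two outer midpoints.

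If $n=6$, let $\Xi$ have root $\{1,2,3\}$, whose children are the three sets $\{\alpha,\beta\}$. Each of these has two children, $(\alpha,\beta)$ and $(\beta,\alpha)$, and $(\alpha,\beta)$ carries the group of $\{\alpha\}$. The vertices of $\Theta'$ are the pairs $(\sigma,\lambda)$, with $|\sigma|\ge2$ and $\lambda:\sigma\to\{1,2,3\}$ injective, and the triples $(i,\alpha,\beta)$ with $\alpha\neq\beta$. Its edges join each $\lambda$ to its restrictions, and join $(\{i,j\},\lambda)$ to $(i,\lambda(i),\lambda(j))$. This is a six-sheeted cover of $\Theta$. It maps to $\Xi$ by taking images of the $\lambda$ and forgetting $i$. Here $p_v=m-2$ at $\{\alpha,\beta\}$ and $p_v=m-1$ at $(\alpha,\beta)$.

In either case, for each $v$ with $p_v>1$, take a generator $s_v$ of order $p_v$. Add $\langle s_v\rangle$ as a direct factor to every vertex and edge group of the subtree $\Xi_v$ spanned by $v$ and its descendants. The fundamental group $\Omega$ of the resulting tree of groups is a graph product of cyclic groups. The kernel of $\Omega\to\prod_v\langle s_v\rangle$ is a graph of groups over a finite graph $\Theta''$. It is pulled back from the original tree of groups $\Xi$, because $s_v$ is central over $\Xi_v$. The map $\Theta''\to\Xi$ has the same local degrees as $\Theta'\to\Xi$.

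So $\Theta''$ and any component of $\Theta'$ have the same universal cover, as graphs coloured by $\Xi$. By Leighton's theorem \cite{Le,Ne}, two finite coloured graphs with this property have a common finite cover. Hence $G_0$ and $\Omega$ are commensurable.

The group at the root of $\Xi$ involves two or three legs. Choose a generator $z$ from the block $(1,0,2)$ of each. These form a clique $\Sigma$. If $n\le5$, assign $s_{a^\mp}$ and $s_{m^\mp}$ to $z_{a^\pm}$. If $n=6$ and $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, assign $s_{\{\alpha,\gamma\}}$, $s_{(\alpha,\beta)}$ and $s_{(\gamma,\beta)}$ to $z_\beta$. Generators assigned to the same $z$ belong to disjoint subtrees, so they are not adjacent. If $s_v$ is assigned to $z$, then $z$ does not occur over $\Xi_v$, and it centralizes the group of the edge from $v$ towards the root. So a generator in $\st(s_v)-\st(z)$ occurs only over $\Xi_v$, and \eqref{eq:shield} holds. By Lemma \ref{lem:torsion}, $G_0$ is commensurable with a right-angled Artin group $A$.

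It remains to restore $F_r$. Let $H$ have index $p$ in $G_0$ and index $q$ in $A$. Let $A'$ be the kernel of the map $A\to\Z/q$ sending one generator to $1$ and the others to $0$. It is a right-angled Artin group, as in the proof of Lemma \ref{lem:torsion}. If $H'=H\cap A'$ has index $j$ in $A'$, then it has index $pj$ in $G_0$. So $H'*F_{pjr}$ has finite index both in $G_0*F_r$ and in $A'*F_{pr}$.
\end{proof}

\subsection{Similar Legs}

\begin{lemma}\label{lem:rank}
Let $C\le H$ be finitely generated groups. Suppose that an element $z\in H$ of infinite order centralizes $C$, and that $\langle z\rangle\cap C=1$. Then the groups $H*_C(C\times F_r)$, $r\ge1$, are all quasi-isometric.
\end{lemma}

\begin{proof}
Let $\Gamma_s(H)$ be the tree of copies of the Cayley graph of $H$ in which each coset $hC$ of each copy is joined to cosets $h'C$ in $s$ other copies, by edges from $hg$ to $h'g$ for $g\in C$. Building outwards from one copy shows that this graph is unique up to isomorphism. It is a Cayley graph of $H*_C(C\times(\Z/2)^{*s})$. For $s=2r$ it is also a Cayley graph of $H*_C(C\times F_r)$. Put $H'=H*_C(C\times\Z/2)$. Then $\Gamma_{s+1}(H)=\Gamma_s(H')$, so it is enough to compare $\Gamma_s(H')$ with $\Gamma_1(H')$.

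The group $H'$ contains $C\times(\langle z\rangle*\Z/2)$, and hence $C\times F_2$. As $F_2$ is not amenable, there is a bijection $F_2\times\{1,\dots,s\}\to F_2$ at bounded distance from the projection \cite{Wh}. Use it on each left coset of $C\times F_2$. We get a bijection $\psi:H'\times\{1,\dots,s\}\to H'$ that is at bounded distance from the projection and commutes with right multiplication by $C$. In each copy of $H'$, number the $s$ connections of each coset, and move the end of the $i$th connecting edge at $h$ to $\psi(h,i)$. The new graph is $\Gamma_1(H')$, and the identity map on vertices is bi-Lipschitz.
\end{proof}

\begin{proposition}\label{prop:similar}
Replacing a leg of $T$ by an $n$-similar leg does not change the quasi-isometry type of $B_nT$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:leg}, the graph of groups over $Y_c$ changes only in the sizes of the blocks of that leg $b_i$. This graph of groups makes sense for arbitrary positive sizes, so we can change one block at a time.

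The block $(j,p,q)$ occurs over the connected subgraph $R=\{x_i\ge q\}$. Write the presentation using a maximal tree of $Y_c$ that extends one of $R$. The relations involving the block say that it commutes with the loops in $R$, with the generators of the other legs over $R$, and with the blocks named in Lemma \ref{lem:leg}. Let $C$ be the subgroup generated by these elements. If we single out $r$ generators of the block, the group takes the form $H*_C(C\times F_r)$. By Lemma \ref{lem:rank} we may change $r\ge1$, provided that $H$ contains a suitable $z$. In each case below, $\langle z\rangle\cap C=1$ follows by taking the exponent sum of $z$.

If the old and new sizes are both at least $2$, let $z$ be one generator of the block and single out the others. By the definition of similarity, the only other blocks that change have $n\le5$ and $j\ge2$. For these we single out the whole block. If $p\le1$, take $z$ in the block $(1,0,2)$ of $b_i$. If $p\ge2$, then $q\ge n-1$. So $R$ is a tree, no other leg occurs over it, and $C\le L_i^{n-2}$. Take for $z$ a suitable conjugate of a generator in the block $(1,0,2)$ of another leg.
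\end{proof}

\section{Which Tree Braid Groups Are Almost Right-Angled Artin?}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $T$ be a finite tree and $n\ge1$.
\begin{enumerate}
\item $B_nT$ has a right-angled Artin subgroup of finite index if and only if $T$ is linear or $n<4$.
\item $B_nT$ is commensurable with a right-angled Artin group if and only if one of the following holds:
\begin{enumerate}
\item $T$ is linear or $n<4$;
\item $n\in\{4,5\}$, $T$ is a spider, and all legs but at most one have the same profile;
\item $n=6$, $T$ is a spider, and all legs have the same profile.
\end{enumerate}
\item $B_nT$ is quasi-isometric to a right-angled Artin group if and only if one of \emph{(a)--(c)} holds with ``have the same profile'' replaced by ``are $n$-similar''.
\end{enumerate}
\end{theorem}

\begin{proof}
($\Leftarrow$) If $T$ is linear or $n<4$, then $B_nT$ is itself a right-angled Artin group \cite{CD,FS1}. The other cases of (2) are Proposition \ref{prop:comm}. Those of (3) reduce to them by Proposition \ref{prop:similar}.

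($\Rightarrow$) Let $T$ be nonlinear and $n\ge4$. Parts (2) and (3) follow from Propositions \ref{prop:six}, \ref{prop:five} and \ref{prop:legs}.

For (1), suppose that $A\le G$ is a right-angled Artin subgroup of finite index. Let $f:G\to A$ be a quasi-isometry that is the identity on $A$. Every element of $\G$ is then a conjugation by an element of $G$, so $\rho$ preserves types. Let $b_1,b_2,b_3$ be distinct branches at a node. By Lemma \ref{lem:interval}(1), there is an infinite sequence of factors, with consecutive terms adjacent, whose types are $(b_1,2)$, $(b_2,2)$, $(b_3,n-2)$ in cyclic order. Lemma \ref{lem:spiral} applies to its image under $\rho$. This contradicts the finiteness in Corollary \ref{cor:rho}.
\end{proof}

We end with the problem left open in \cite{AO2}, using the terminology of that paper. A bunch of grapes is a tree, its stem, with cycles attached at its vertices. An and Oh show that every nonfree two-strand braid group of such a graph is quasi-isometric to that of a unique \emph{quasi-minimal} bunch. In a quasi-minimal bunch, each leaf of the stem carries one or two cycles, each other vertex carries one, and no three arms at a vertex are isomorphic (counting their cycles).

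\begin{corollary}
Let $\Gamma$ be a quasi-minimal bunch of grapes. Then $B_2\Gamma$ is quasi-isometric to a right-angled Artin group if and only if its stem is a path, or a tripod with two isomorphic arms.
\end{corollary}

\begin{proof}
Attach leaves to the stem so that all of its vertices become essential, giving degree $3$ or $4$ to each former leaf according as it carried one or two cycles. For the resulting tree $T$, the groups $B_4T$ and $B_2\Gamma$ are quasi-isometric \cite[Theorems A and E]{AO2}. The stem is $S$, and isomorphic arms correspond to $4$-similar legs. Now apply Theorem \ref{thm:main}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM} C. Abbott, A. Genevois and E. Mart\'inez-Pedroza, \emph{Homotopy types of complexes of hyperplanes in quasi-median graphs and applications to right-angled Artin groups}, arXiv:2503.08411.

\bibitem{AO1} B. H. An and S. Oh, \emph{Cubical structures and the large-scale geometry of graph braid groups}, arXiv:2602.15636.

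\bibitem{AO2} B. H. An and S. Oh, \emph{Quasi-isometry classification of $2$-braid groups over bunches of grapes and $4$-braid groups over trees}, arXiv:2612.25753.

\bibitem{AM} Y. Antol\'in and A. Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. 704 (2015).

\bibitem{BN} J. Behrstock and W. Neumann, \emph{Quasi-isometric classification of graph manifold groups}, Duke Math. J. 141 (2008).

\bibitem{CD} F. Connolly and M. Doig, \emph{On braid groups and right-angled Artin groups}, Geom. Dedicata 172 (2014).

\bibitem{CW} J. Crisp and B. Wiest, \emph{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. 4 (2004).

\bibitem{FS1} D. Farley and L. Sabalka, \emph{Discrete Morse theory and graph braid groups}, Algebr. Geom. Topol. 5 (2005).

\bibitem{FS2} D. Farley and L. Sabalka, \emph{On the cohomology rings of tree braid groups}, J. Pure Appl. Algebra 212 (2008).

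\bibitem{Gh} R. Ghrist, \emph{Configuration spaces and braid groups on graphs in robotics}, AMS/IP Stud. Adv. Math. 24 (2001).

\bibitem{Hu} J. Huang, \emph{Quasi-isometric classification of right-angled Artin groups I: the finite out case}, Geom. Topol. 21 (2017).

\bibitem{KKL} M. Kapovich, B. Kleiner and B. Leeb, \emph{Quasi-isometries and the de Rham decomposition}, Topology 37 (1998).

\bibitem{KKP} J. H. Kim, K. H. Ko and H. W. Park, \emph{Graph braid groups and right-angled Artin groups}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{KK} S. Kim and T. Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. 17 (2013).

\bibitem{KLP} K. H. Ko, J. H. La and H. W. Park, \emph{Graph 4-braid groups and Massey products}, Topology Appl. 197 (2016).

\bibitem{Le} F. T. Leighton, \emph{Finite common coverings of graphs}, J. Combin. Theory Ser. B 33 (1982).

\bibitem{MO} A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).

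\bibitem{MSW} L. Mosher, M. Sageev and K. Whyte, \emph{Quasi-actions on trees II: finite depth Bass--Serre trees}, Mem. Amer. Math. Soc. 214 (2011).

\bibitem{Ne} W. Neumann, \emph{On Leighton's graph covering theorem}, Groups Geom. Dyn. 4 (2010).

\bibitem{Oh} S. Oh, \emph{Quasi-isometry invariants of weakly special square complexes}, Topology Appl. 307 (2022).

\bibitem{PW} P. Papasoglu and K. Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. 77 (2002).

\bibitem{Si} A. Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016).

\bibitem{Sw} J. \'Swi\k{a}tkowski, \emph{Estimates for homological dimension of configuration spaces of graphs}, Colloq. Math. 89 (2001).

\bibitem{Wh} K. Whyte, \emph{Amenability, bilipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999).

\end{thebibliography}

\end{document}
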